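\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\zhat}{\widehat{Z}}
\newcommand{\est}{\widehat{\mu}}
\newcommand{\const}{\mathfrak{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}{Assumption}

\title{A Short Convexity Proof for Truncated Mean Estimation\\ in Smooth Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whitehouse, Chugg, Martinez-Taboada, and Ramdas proved a time-uniform, dimension-free deviation bound for the truncated mean of heavy-tailed, martingale-dependent observations in a $2$-smooth Banach space. We give a short, self-contained proof of their theorem, under the same assumptions and with a smaller constant. It rests on a two-point inequality for the hyperbolic cosine of the norm and on the convexity of $\log\cosh$. The argument never differentiates the norm, does not split the error into a bias and a martingale, and treats Hilbert and non-Hilbert spaces alike.
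\end{abstract}

\section{Introduction}

When observations are heavy-tailed, a single large value can move the sample mean far from its target, and the resulting confidence bounds depend polynomially on the inverse failure probability~\cite{catoni2012}. Logarithmic dependence can be restored by changing the estimator. One option is the geometric median-of-means~\cite{minsker2015}. A cheaper one is to shrink every observation into a ball before averaging~\cite{catoni2018}.

Whitehouse, Chugg, Martinez-Taboada, and Ramdas~\cite{wcmr} showed that the second option works in great generality. If the ball is centered at a pilot estimate, a bound on the conditional $p$th central moment, for some $p\in(1,2]$, gives an error of order $(\log(1/\delta)/n)^{(p-1)/p}$ in any separable $2$-smooth Banach space. Their main theorem is a line-crossing inequality, valid at all sample sizes at once and with explicit constants.

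Their proof divides the error into a truncation bias and a bounded martingale. The bias is controlled by a calculus lemma and H\"older's inequality. The martingale is controlled by the method of Pinelis~\cite{pinelis1992,pinelis1994}, which requires a reduction to a differentiable norm, a second-order Taylor expansion, and Pinelis' estimate for the second derivative of $\cosh\|x+\theta y\|$. The purpose of this note is to show that elementary convexity can replace all of these steps.

\subsection{Our Contributions}

We prove \cite[Theorem 2.1]{wcmr} from two short lemmas and Ville's inequality. The argument is simpler in two respects.
\begin{enumerate}
\item \emph{It needs no differential calculus in the Banach space.} The inequality defining smoothness is used once, to obtain a two-point inequality for $\cosh(\|\cdot\|/\beta)$ (Lemma~\ref{lem:two-point}). No smoothing of the norm, dual space, or vector-valued concentration theorem is involved.
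\item \emph{It has no bias--martingale decomposition.} The logarithm of $\cosh(\|\cdot\|/\beta)$ is convex, and this lets us compare a truncated observation directly with the mean of the \emph{untruncated} one (Lemma~\ref{lem:one-step}). The mean and variance of the truncated observation never appear.
\end{enumerate}
In~\cite{wcmr}, centering the truncated observations costs a factor of four outside Hilbert spaces. Since we do not center them, one constant serves for all spaces, and it is smaller than the Hilbert space constant of~\cite{wcmr}.

\subsection{Related Work on Truncation and Vector Concentration}

The estimator and the form of the bound are those of~\cite{wcmr}, which builds on the PAC-Bayesian analyses of truncation in $\R^d$ by Catoni and Giulini~\cite{catoni2018} and by Chugg, Wang, and Ramdas~\cite{chugg2023}. Cutkosky and Mehta~\cite{cutkosky2021} had earlier bounded sums of truncated vectors in smooth spaces by way of a dimension-free Freedman-type inequality. The recent analysis of clipped estimators by Diakonikolas~\cite{diakonikolas2026} relies on the supermartingales of~\cite{pinelis1994,wcmr}. We know of no earlier proof of the theorem, with its stated constants, that avoids Pinelis' estimate.

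Several of our ingredients have precedents. The use of $\cosh$ of the norm as a potential is due to Pinelis and Sakhanenko~\cite{pinelis1986} in Hilbert spaces and to Pinelis~\cite{pinelis1992,pinelis1994} in smooth spaces; van Neerven and Veraar~\cite{neerven2020} give a detailed account of the underlying second-derivative bound. Applying a two-point inequality and then removing the reflected term by Jensen's inequality is a classical route to moment bounds for martingales; see Pisier~\cite{pisier1975} and the exposition of Naor~\cite[Section 2]{naor2012}. Lemma~\ref{lem:two-point} uses convexity in the squared norm, a familiar device for Clarkson-type inequalities. Ju\v{s}kevi\v{c}ius and \v{S}ileikis~\cite{juskevicius2026} recently used the same convexity to compare Euclidean martingales having bounded increments with Rademacher sums. Their bounds involve the almost sure size of the increments, whereas the present problem calls for conditional moments.

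Finally, Lemma~\ref{lem:one-step} is modeled on Catoni's scalar argument~\cite{catoni2012}, which starts from an influence function satisfying $e^{\psi(y)}\le 1+y+y^2/2$. That argument was extended to $p$th moments by Chen et al.~\cite{chen2021} and made time-uniform by Wang and Ramdas~\cite{wang2023}. What we add is a vector analogue, inequality~\eqref{eq:pointwise} below, in which a concave function of the observation takes the place of the linear term $y$.

\subsection{Preliminaries}

We work under the hypotheses of~\cite{wcmr}.

\begin{ass}\label{ass:smooth}
The Banach space $(\B,\|\cdot\|)$ is separable and $(2,\beta)$-smooth, meaning that
\begin{equation}\label{eq:smooth}
\|x+y\|^2+\|x-y\|^2\le 2\|x\|^2+2\beta^2\|y\|^2\qquad\text{for all }x,y\in\B .
\end{equation}
\end{ass}

We exclude the trivial space $\{0\}$, so the case $x=0$ of~\eqref{eq:smooth} forces $\beta\ge1$.

\begin{ass}\label{ass:mean}
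The $\B$-valued sequence $(X_n)_{n\ge1}$ is adapted to a filtration $(\calF_n)_{n\ge0}$. There are $\mu\in\B$, $p\in(1,2]$, and $v>0$ such that, almost surely for each $n\ge 1$,
\[
\E(X_n\mid\calF_{n-1})=\mu\qquad\text{and}\qquad \E(\|X_n-\mu\|^p\mid\calF_{n-1})\le v .
\]
\end{ass}

Besides the inequalities of Jensen and Minkowski, we use Ville's inequality~\cite{ville1939}: if $(M_n)$ is a nonnegative supermartingale that starts at $1$, then $\P(\exists n: M_n\ge1/\delta)\le\delta$ for each $\delta\in(0,1]$.

\paragraph{Notation}
We abbreviate $\E(\,\cdot\mid\calF_n)$ to $\E_n$. Expectations of vectors are Bochner integrals. Truncation to the unit ball is written $\pi(y):=y/\max\{1,\|y\|\}$; this is $\mathtt{Trunc}(y)\,y$ in the notation of~\cite{wcmr}. Throughout,
\[
c:=2(\cosh 1-1)=1.086\ldots
\]

\paragraph{Outline}
Section~\ref{sec:results} states the bound and checks that it contains the theorem of~\cite{wcmr}. Section~\ref{sec:proof} proves it, and Section~\ref{sec:summary} concludes.

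\section{Main Result}\label{sec:results}

Let $\zhat_k$ be a pilot estimate of $\mu$ computed from $X_1,\dots,X_k$, and let $\lambda>0$. The estimator of~\cite{wcmr} shrinks each later observation into the ball of radius $1/\lambda$ about $\zhat_k$ and averages the results:
\begin{equation}\label{eq:estimator}
\est_n(k):=\zhat_k+\frac{1}{\lambda(n-k)}\sum_{m=k+1}^n\pi\big(\lambda(X_m-\zhat_k)\big),\qquad n>k .
\end{equation}
The accuracy of the pilot is described by a rate function.

\begin{ass}\label{ass:pilot}
For some function $r:(0,1]\times\mathbb{N}\to[0,\infty)$, we have $\P(\|\zhat_k-\mu\|\ge r(\delta,k))\le\delta$ whenever $k\ge1$ and $\delta\in(0,1]$.
\end{ass}

\begin{theorem}[Main result]\label{thm:main}
Let Assumptions~\ref{ass:smooth}--\ref{ass:pilot} hold. Fix $k\ge1$, $\lambda>0$, and $\delta_1,\delta_2\in(0,1]$, and write $r:=r(\delta_2,k)$. With probability at least $1-\delta_1-\delta_2$, simultaneously for all $n>k$,
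\begin{equation}\label{eq:main}
\|\est_n(k)-\mu\|\le \lambda^{p-1}\beta\, c\,(v^{1/p}+r)^p+\frac{\beta\log(2/\delta_1)}{\lambda(n-k)} .
\end{equation}
\end{theorem}

Theorem 2.1 of~\cite{wcmr} is the same statement with $C_p(v+r^p)$ in place of $c\,(v^{1/p}+r)^p$, where
\[
C_p=\const_p(\B)+\frac{2^{p-1}}{\beta}\cdot\frac{(p-1)^{p-1}}{p^p},\qquad
\const_p(\B)=\begin{cases}
2^{p-1}\,\dfrac{e^2-3}{4}&\text{if $\B$ is Hilbert},\\[2ex]
2^{p+1}\,\dfrac{e^{2/\beta}-2/\beta-1}{(2/\beta)^2}&\text{otherwise}.
\end{cases}
\]
In the first case $\const_p(\B)>2^{p-1}c$ because $(e^2-3)/4=1.097\ldots$, and in the second $\const_p(\B)\ge2^p>2^{p-1}c$ because $e^t-t-1\ge t^2/2$ for $t\ge0$. Hence
\[
c\,(v^{1/p}+r)^p\le 2^{p-1}c\,(v+r^p)<C_p(v+r^p),
\]
and Theorem~\ref{thm:main} implies the result of~\cite{wcmr} for every choice of the parameters. Equating the two terms in~\eqref{eq:main} gives the counterpart of \cite[Corollary 2.2]{wcmr}.

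\begin{corollary}[Fixed sample size]
Under the hypotheses of Theorem~\ref{thm:main}, fix $n>k$ and choose $\lambda$ so that $c\lambda^p(v^{1/p}+r)^p(n-k)=\log(2/\delta_1)$. Then, with probability at least $1-\delta_1-\delta_2$,
\[
\|\est_n(k)-\mu\|\le 2\beta c^{1/p}(v^{1/p}+r)\left(\frac{\log(2/\delta_1)}{n-k}\right)^{(p-1)/p}.
\]
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We measure the accumulated error of the estimator with the function
\[
F(x):=\log\cosh(\|x\|/\beta),\qquad x\in\B,
\]
which satisfies $F(0)=0$ and $F(x)\ge\|x\|/\beta-\log2$. On $[0,\infty)$ the function $\log\cosh$ is increasing, convex, and $1$-Lipschitz. Since $\beta\ge1$, it follows that $F$ is convex and $1$-Lipschitz. We bound the growth of $e^F$ under a symmetric step, then under a truncated random step, and finally along the whole sequence.

\subsection{Step 1: Bounding a symmetric increment}

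The first lemma is the only place where~\eqref{eq:smooth} is needed.

\begin{lemma}\label{lem:two-point}
For all $x,y\in\B$,
\[
e^{F(x+y)}+e^{F(x-y)}\le 2e^{F(x)}\cosh\|y\| .
\]
\end{lemma}

\begin{proof}
Put $a:=\|x\|/\beta$, $b:=\|y\|$, $w:=a^2+b^2$, and $u_\pm:=\|x\pm y\|^2/\beta^2$. By symmetry, assume $u_+\ge u_-$. Smoothness gives $u_++u_-\le 2w$, and the triangle inequality gives $u_+\le(a+b)^2=w+2ab$. So $t:=\max\{u_+-w,0\}$ satisfies
\[
u_+\le w+t,\qquad u_-\le w-t,\qquad 0\le t\le 2ab .
\]
The function $h(u):=\cosh\sqrt u=\sum_{j\ge0}u^j/(2j)!$ is increasing and convex on $[0,\infty)$. Using these two properties in turn,
\[
h(u_+)+h(u_-)\le h(w+t)+h(w-t)\le h(w+2ab)+h(w-2ab).
\]
The left side is $e^{F(x+y)}+e^{F(x-y)}$. The right side is $\cosh(a+b)+\cosh(a-b)=2\cosh a\cosh b$.
\end{proof}

\subsection{Step 2: Bounding a truncated increment}

In the next lemma, the increment $\pi(Y)-\E Y$ need not have mean zero.

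\begin{lemma}\label{lem:one-step}
For every $s\in\B$ and every $\B$-valued random variable $Y$ with $\E\|Y\|^p<\infty$,
\[
\E\exp\big\{F(s+\pi(Y)-\E Y)\big\}\le\exp\big\{F(s)+c\,\E\|Y\|^p\big\}.
\]
\end{lemma}

\begin{proof}
Let $T:=\pi(Y)$, $x:=s-\E Y$, and $g(y):=F(x+y)-F(x)$. The function $g$ is convex and $1$-Lipschitz, with $g(0)=0$. The power series of $\cosh$ shows that $2\cosh t\le2+ct^2$ on $[0,1]$. Therefore
\begin{align}
e^{g(T)}&\le 2\cosh\|T\|-e^{g(-T)} &&\text{(Lemma~\ref{lem:two-point})}\notag\\
&\le 1+c\|T\|^2-g(-T) &&\text{($\|T\|\le1$ and $e^z\ge1+z$)}\notag\\
&\le 1+c\|T\|^2+\|Y-T\|-g(-Y) &&\text{($g$ is $1$-Lipschitz)}\notag\\
&\le 1+c\|Y\|^p-g(-Y).\label{eq:pointwise}
\end{align}
For the last line, note that $c\|T\|^2+\|Y-T\|$ equals $c\|Y\|^2$ if $\|Y\|\le1$, and equals $c+\|Y\|-1\le c\|Y\|$ otherwise. In both cases it is at most $c\|Y\|^p$, since $1\le p\le 2$.

Jensen's inequality gives $\E g(-Y)\ge g(-\E Y)$, and convexity with $g(0)=0$ gives $g(-\E Y)\ge-g(\E Y)$. Taking expectations in~\eqref{eq:pointwise}, we obtain
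\[
\E e^{g(T)}\le 1+c\,\E\|Y\|^p+g(\E Y)\le\exp\big\{c\,\E\|Y\|^p+g(\E Y)\big\}.
\]
Now multiply by $e^{F(x)}$ and use $F(x)+g(\E Y)=F(s)$.
\end{proof}

\subsection{Step 3: Bounding the error at all times}

It remains to iterate Lemma~\ref{lem:one-step}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The event $A:=\{\|\zhat_k-\mu\|<r\}$ has probability at least $1-\delta_2$. Set $Z:=\zhat_k$ on $A$ and $Z:=\mu$ off $A$, so that $Z$ is $\calF_k$-measurable and $\|Z-\mu\|\le r$. For $m>k$, let $Y_m:=\lambda(X_m-Z)$. By Assumption~\ref{ass:mean} and Minkowski's inequality,
\[
\E_{m-1}Y_m=\lambda(\mu-Z),\qquad \E_{m-1}\|Y_m\|^p\le\lambda^p(v^{1/p}+r)^p=:V .
\]
For $n\ge k$, define
\[
S_n:=\sum_{m=k+1}^n\big\{\pi(Y_m)-\E_{m-1}Y_m\big\},\qquad M_n:=\exp\big\{F(S_n)-cV(n-k)\big\}.
\]
For $n>k$, apply Lemma~\ref{lem:one-step} with $s=S_{n-1}$ to the regular conditional law of $Y_n$ given $\calF_{n-1}$, which exists because $\B$ is complete and separable. This yields $\E_{n-1}M_n\le M_{n-1}$, so $(M_n)_{n\ge k}$ is a nonnegative supermartingale with $M_k=1$. By Ville's inequality, with probability at least $1-\delta_1$, for all $n>k$,
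\[
\|S_n\|/\beta\le F(S_n)+\log2\le cV(n-k)+\log(2/\delta_1).
\]
On $A$, definition~\eqref{eq:estimator} gives $S_n=\lambda(n-k)(\est_n(k)-\mu)$. Multiplying the last display by $\beta/(\lambda(n-k))$ and taking a union bound proves~\eqref{eq:main}.
\end{proof}

\section{Summary and Conclusion}\label{sec:summary}

The line-crossing inequality of~\cite{wcmr} follows from three properties of $\log\cosh(\|\cdot\|/\beta)$. The two-point inequality controls the effect of a bounded step, the Lipschitz property pays for the truncation, and convexity removes the need to center. The iterated logarithm bounds of \cite[Section 4]{wcmr} use the line-crossing inequality only through its statement, so they too can be obtained without Pinelis' estimate.

We have not sought the best constant for each $p$ and $\beta$. Our argument also sees the observations only through moments of their norms. It therefore does not address the question, raised in~\cite{wcmr}, of whether some estimator allows the coefficient of the $\log(1/\delta)$ term to depend only on moments of one-dimensional projections.

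\end{document}
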